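\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem*{conj}{Conjecture}
\newtheorem{teoalpha}{Theorem}
\renewcommand{\theteoalpha}{\Alph{teoalpha}}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\VV}{\mathbb V}
\newcommand{\EE}{\mathbb E}
\newcommand{\SB}{S^{\mathrm{Betti}}}
\newcommand{\SD}{S^{\mathrm{deg}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

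\title{On the field of definition of Betti strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a conjecture of Gao and Zhang: the Betti strata of the normal function attached to a family of homologically trivial cycles are defined over any field of definition of the family. The same holds for the degeneracy loci. The proof expresses the dimension of the Betti leaf through a point in terms of the $\ell$-adic monodromy along the algebraic subvarieties through that point.
\end{abstract}

\maketitle

\section*{Introduction}

A family of homologically trivial cycles stratifies its base according to how far one can move without changing the real coordinates of the Abel--Jacobi invariant. This paper is about the field of definition of that stratification.

Let $f:X\to S$ be a smooth projective morphism of complex varieties, with a relatively ample line bundle $N$, and let $Z$ be a family of homologically trivial cycles of codimension $n$ on its fibers. Write $\VV_\ZZ$ for $R^{2n-1}f_*\ZZ(n)$ modulo torsion. The Abel--Jacobi invariants of the cycles $Z_s$ form a section $\nu$ of the family of intermediate Jacobians, the normal function of $Z$. As a family of real tori, the intermediate Jacobians are identified with the locally constant family $\VV_\RR/\VV_\ZZ$. Near a point $s$ it therefore makes sense to ask where $\nu$ takes the same value as at $s$. This locus is a germ of complex analytic set, the \emph{Betti leaf} through $s$. We denote its dimension by $b(s)$. The \emph{Betti strata} are the sets
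\[
\SB(t)=\{s\in S(\CC): b(s)\ge t\},\qquad t\ge 0.
\]
The same definitions apply to the primitive part of $\nu$ with respect to $N$, and indeed to any admissible normal function of weight $-1$.

These strata arise in the work of Gao and Zhang on Beilinson--Bloch heights. For the Ceresa and Gross--Schoen cycles, the complement of $\SB(1)$ is the set on which they obtain a height inequality and the Northcott property \cite{GZ24}. Although the definition is real analytic, they proved that every $\SB(t)$ is Zariski closed \cite[Thm.~1.1]{GZ26}. For arithmetic purposes one needs to know where these closed sets are defined.

\begin{conj}[{Gao--Zhang \cite[Conj.~7.1]{GZ26}}]
If $S$, $f$, $N$ and $Z$ are defined over a subfield $k\subseteq\CC$, then so is $\SB(t)$, for every $t$.
\end{conj}

Gao and Zhang proved the case $t=1$ for the Ceresa and Gross--Schoen cycles, by means of an identity between the volume of an adelic line bundle and the integral of its curvature \cite{GZ24}. They also point out that, with $\overline\QQ$ in place of $k$, the statement is known by work of Gao when the intermediate Jacobians are abelian varieties, and that partial results follow from \cite{KOU}; see \cite[\S 7]{GZ26}. The difficulty is that $\Aut(\CC/k)$ does not act on the leaves. They are transcendental already for the tautological section over the total space of a non-isotrivial elliptic surface. In general, the family of intermediate Jacobians is not algebraic either.

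Similar questions have been studied at length for the zero locus of $\nu$, which is algebraic by Brosnan--Pearlstein \cite{BP}. Its components are known to be defined over $\overline k$ under various hypotheses, by work of Charles \cite{Cha}, Saito--Schnell \cite{SS} and Kerr--Tayou \cite{KT}. For Hodge loci, Klingler, Otwinowska and Urbanik \cite{KOU} obtained descent by characterizing subvarieties through their algebraic monodromy groups, whose dimension is unchanged by conjugation; see also Kreutz \cite{Kre}. We apply this last principle to the algebraic subvarieties that contain the leaves, and prove the conjecture in general.

\begin{teoalpha}[Theorem \ref{T:descent}]\label{T:A}
Suppose that $S$, $f$, $N$ and $Z$ are defined over a subfield $k\subseteq\CC$, and let $\nu$ be the normal function of $Z$ or its primitive part. Then all the Betti strata $\SB(t)$ and all the degeneracy loci $\SD(t)$ of $\nu$ are Zariski closed and defined over $k$.
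\end{teoalpha}

The base may be singular, and nothing is assumed about the Hodge numbers, the monodromy or the period map. The degeneracy loci are recalled in \S\ref{S:deg}. Their descent to $k$ was also predicted in \cite[\S 7]{GZ26}, for period maps with finite fibers. We show in addition that the resulting closed subsets of $S$ do not depend on the embedding of $k$ in $\CC$ (Corollary \ref{C:embedding}). Over a number field, the Betti strata and the Betti rank are thus the same at all archimedean places.

Theorem \ref{T:A} rests on a formula for $b(s)$. A normal function gives an extension of local systems $0\to\VV\to\EE\to\QQ\to0$. For an irreducible subvariety $Y\subseteq S$, let $u(Y)$ be half the dimension of the unipotent radical of the algebraic monodromy group of $\EE$ over the smooth locus of $Y$.

\begin{teoalpha}[Theorem \ref{T:formula}]\label{T:B}
For every admissible normal function of weight $-1$ on a complex variety $S$, and every point $s$,
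\[
b(s)=\max_{Y\ni s}\ \bigl(\dim Y-u(Y)\bigr),
\]
where $Y$ runs over the irreducible subvarieties of $S$ through $s$.
\end{teoalpha}

Neither the Hodge filtration nor the real structure appears on the right-hand side. One consequence is that the Betti strata of an arbitrary admissible normal function, not known to come from geometry, are defined over a finite extension of any field of definition of $S$ (Theorem \ref{T:arbitrary}).

For abelian schemes, the generic form of Theorem \ref{T:B} is Gao's criterion for the Betti rank \cite{Gao}. The idea of applying an Ax--Schanuel theorem to the Zariski closure of a leaf is found there and in \cite{ACZ}. It also underlies \cite{GZ24,GZ26}, which use the mixed Ax--Schanuel theorem \cite{Chiu,GK} and express the outcome through Mumford--Tate groups. We use instead the differential Ax--Schanuel theorem of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}. Combined with an algebraicity argument of the kind used by Klingler--Otwinowska \cite{KO} and Baldi--Urbanik \cite{BU}, it also gives a direct proof that the Betti strata and the degeneracy loci are closed. Related closedness results for semiabelian schemes are in \cite{ND}.

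\medskip
\noindent\textbf{Outline.}
Section \ref{S:prelim} fixes notation and studies the invariant $u(Y)$. Theorem \ref{T:B} is proved in Section \ref{S:formula}. In Section \ref{S:closed} we show that the degeneracy loci are Zariski closed. Section \ref{S:galois} treats conjugation and completes the proof of Theorem \ref{T:A}. Section \ref{S:complements} contains consequences for the Betti rank and for torsion loci, and a uniform bound on the degrees of the strata.

\medskip
\noindent\textbf{Conventions.}
A \emph{variety} is a reduced quasi-projective scheme over a field of characteristic zero. A \emph{subvariety} of a complex variety is closed and irreducible, and $Y^\circ$ denotes the smooth locus of $Y$. Points of complex varieties are closed points. The identity component of an algebraic group $G$ is written $G^0$. A \emph{family of cycles} on $X\to S$ is either a combination of subschemes that are flat over $S$, or the pull-back of a cycle class from a family over a smooth base. In both cases it can be pulled back to any smooth variety mapping to $S$.

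\section{Normal functions and monodromy}\label{S:prelim}

The purpose of this section is to attach to each subvariety $Y$ a sub-variation $\VV_Y$, modulo which the normal function is constant along $Y$. The point that matters later is that $\VV_Y$ is defined by linear algebra on local systems.

\subsection{Normal functions and Betti leaves}
Let $S$ be a complex variety. By a \emph{normal function} on $S$ we mean an exact sequence
\[
0\longrightarrow \VV\longrightarrow \EE\stackrel{\varepsilon}{\longrightarrow}\QQ(0)\longrightarrow 0
\]
of admissible variations of rational mixed Hodge structure, in which $\VV$ is polarizable of weight $-1$ and the monodromy of $\EE$ preserves a lattice. If $S$ is singular, this means that the Hodge filtration consists of holomorphic subbundles and that the pull-back to every smooth variety is admissible. An admissible section $\nu$ of a family of intermediate Jacobians gives such a sequence. Replacing $\nu$ by a nonzero multiple changes neither its Betti leaves nor any of the invariants below.

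Write $F_x=F^0\EE_{\CC,x}$. Since $\VV_{\CC,x}=F^0\VV_{\CC,x}\oplus\overline{F^0\VV_{\CC,x}}$, there is a unique vector
\[
e(x)\in \EE_{\RR,x}\cap F_x\quad\text{with}\quad \varepsilon(e(x))=1,
\]
and it depends continuously on $x$. On a small contractible neighborhood $B$ of a point $s$ we always identify the fibers of $\EE$ by parallel transport. If $\lambda$ is an integral lift of $1$, then $e(x)-\lambda$ represents $\nu(x)$ in $\VV_\RR/\VV_\ZZ$, up to a sign convention. The Betti leaf through $s$ is therefore the germ at $s$ of
\begin{equation}\label{E:leaf}
\Lambda_s=\{x\in B: e(x)=e(s)\}=\{x\in B: e(s)\in F_x\}.
\end{equation}
The second description shows that $\Lambda_s$ is complex analytic. By definition $b(s)=\dim_s\Lambda_s$.

We will use the following standard facts over a smooth connected complex variety.

\begin{enumerate}
\item[(F1)] The monodromy invariants of an admissible variation of mixed Hodge structure form a constant sub-variation. This is the theorem of the fixed part \cite[Prop.~4.19]{SZ}; a base of any dimension is reduced to a curve by the Lefschetz theorem for $\pi_1$.
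\item[(F2)] A polarizable variation of Hodge structure whose monodromy preserves a lattice is semisimple as a local system, and the identity component of its algebraic monodromy group is semisimple \cite[4.2.6, 4.2.9]{Del71}, \cite[\S 7]{Sch}.
\item[(F3)] Complex local systems are equivalent, as a tensor category, to algebraic vector bundles with a regular integrable connection \cite[II.5.9]{Del70}. The Hodge filtration of an admissible variation consists of algebraic subbundles \cite{Kas}.
\end{enumerate}

\subsection{The invariant $u(Y)$}

\begin{dfn}\label{D:u}
For a subvariety $Y\subseteq S$, let
\[
\VV_Y=\VV|_{Y^\circ}\cap\bigcap_h\ker h,
\]
where $h$ runs over all morphisms of local systems $\EE|_{Y^\circ}\to\VV|_{Y^\circ}$. We set $u(Y)=\frac12\rk\VV_Y$.
\end{dfn}

The rank is unchanged if $Y^\circ$ is replaced by a dense Zariski open subset, because the map on fundamental groups is surjective. If $Y$ is a point, then $u(Y)=0$.

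Fix $y\in Y^\circ$, and let $G\subseteq \mathrm{GL}(\EE_{\CC,y})$ be the Zariski closure of the image of $\pi_1(Y^\circ,y)$. We view a vector $v\in\VV_{\CC,y}$ as the automorphism $w\mapsto w+\varepsilon(w)v$ of $\EE_{\CC,y}$. The kernel $U$ of $G\to\mathrm{GL}(\VV_{\CC,y})$ is then a $G$-stable linear subspace of $\VV_{\CC,y}$. By (F2) it is the unipotent radical of $G$. Part (c) of the next lemma shows that Definition \ref{D:u} agrees with the definition in the introduction. Part (a) also follows from Andr\'e's normality theorem \cite{And}.

\begin{lem}\label{L:u}
Let $Y\subseteq S$ be a subvariety.
\begin{enumerate}
\item[(a)] $\VV_Y$ is a sub-variation of Hodge structure. In particular, for $x\in Y^\circ$, the image of $(\VV_Y)_{\CC,x}$ in $\EE_{\CC,x}/F_x$ has dimension $u(Y)$.
\item[(b)] The image of $e$ in $(\EE/\VV_Y)_\RR$ is a flat section over $Y^\circ$.
\item[(c)] $U=(\VV_Y)_{\CC,y}$, and $G^0/[G^0,G^0]$ is a vector group.
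\end{enumerate}
\end{lem}

\begin{proof}
All local systems are restricted to $Y^\circ$.

(a) Let $H=\Hom(\EE,\VV)$ be the space of morphisms of local systems. By (F1) it carries a mixed Hodge structure for which evaluation $\EE\to H^\vee\otimes\VV$ is a morphism of variations. The kernel of its restriction to $\VV$ is $\VV_Y$, which is therefore a sub-variation. In weight $-1$, the subspace $F^0$ has half the total dimension.

(b) Evaluation and $\varepsilon$ together embed $\EE/\VV_Y$ in $(H^\vee\otimes\VV)\oplus\QQ$. Hence $\EE/\VV_Y$ is a semisimple local system, by (F2), and its invariants surject onto $\QQ$. By (F1) they form a constant mixed Hodge structure, which is an extension of $\QQ(0)$ by a Hodge structure of weight $-1$. It contains a real lift of $1$ lying in $F^0$. At each point such a lift is unique, so it is the image of $e$.

(c) If $v\in U$, $h\in H$ and $\varepsilon(w)=1$, then $h(w+v)=h(w)$, since $h$ is $G$-equivariant and $U$ acts trivially on $\VV_{\CC,y}$. Thus $U\subseteq(\VV_Y)_{\CC,y}$.

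Conversely, $G$ acts on $\EE_{\CC,y}/U$ and on $\VV_{\CC,y}$ through the reductive group $G/U$. There is therefore an equivariant retraction $\EE_{\CC,y}/U\to\VV_{\CC,y}/U$, and an equivariant embedding $\VV_{\CC,y}/U\to\VV_{\CC,y}$. Their composite is an element of $H\otimes\CC$ whose kernel meets $\VV_{\CC,y}$ in $U$. This gives the other inclusion.

Finally, $G^0/U$ is semisimple by (F2), so $G^0/[G^0,G^0]$ is a quotient of $U$.
\end{proof}

\subsection{Degeneracy loci}\label{S:deg}

\begin{dfn}
For $t\in\ZZ$, the \emph{degeneracy locus} $\SD(t)$ is the union of the subvarieties $Y\subseteq S$ such that $\dim Y>0$ and $u(Y)<\dim Y+t$.
\end{dfn}

This is Gao's definition \cite{Gao}, written for normal functions; compare \cite[\S 6]{GZ26}, in the case of a period map with finite fibers. It is usually stated with the relative dimension, over the pure period domain, of the weakly special closure of the period image of $Y$. That closure is uniformized by an orbit of the algebraic monodromy group \cite{GK}, so its relative dimension is $u(Y)$ by Lemma \ref{L:u}. We will not need this interpretation.

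\section{Betti leaves via algebraic subvarieties}\label{S:formula}

The goal of this section is Theorem \ref{T:B}, in the following form.

\begin{teo}\label{T:formula}
For every normal function on a complex variety $S$ and every point $s$, we have $b(s)=\max_{Y\ni s}(\dim Y-u(Y))$. Consequently $\SB(t)=\SD(1-t)$ for all $t\ge1$.
\end{teo}

By \eqref{E:leaf}, a Betti leaf is the locus where a flat line stays inside $F$. We will also consider flat subspaces of higher dimension, which takes no extra work and is needed in Section \ref{S:closed}.

\subsection{Adapted subspaces}

\begin{dfn}
Let $r\ge0$. A subspace $L\subseteq\EE_{\CC,x}$ of dimension $2r+1$ is \emph{adapted} at $x$ if $L\cap F_x$ has dimension $r+1$ and is not contained in $\VV_{\CC,x}$.
\end{dfn}

Suppose that $L$ is adapted at $s$. The points of a small neighborhood of $s$ at which the parallel transport of $L$ is adapted form an analytic set. We write $d(s,L)$ for its dimension at $s$. For $r=0$, formula \eqref{E:leaf} gives
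\begin{equation}\label{E:bd}
b(s)=d(s,\CC\, e(s)).
\end{equation}
We call $L$ \emph{real} if it is stable under complex conjugation.

\begin{lem}\label{L:real}
A real subspace $L$ of dimension $2r+1$ is adapted at $x$ if and only if $\dim (L\cap F_x)\ge r+1$.
\end{lem}

\begin{proof}
The space $L\cap F^0\VV_{\CC,x}$ and its conjugate both lie in $L$, and they intersect trivially. So this space has dimension at most $r$. It is the kernel of $\varepsilon$ on $L\cap F_x$, and the lemma follows.
\end{proof}

\begin{pro}\label{P:lower}
Let $Y$ be a subvariety and let $s\in Y$. Then $b(s)\ge\dim Y-u(Y)$. Moreover, there is a real subspace $L$ of dimension $2u(Y)+1$, adapted at $s$, with $d(s,L)\ge\dim Y$.
\end{pro}

\begin{proof}
Put $u=u(Y)$. By Lemma \ref{L:u}(b), the spaces $(\VV_Y)_{\RR,x}+\RR\, e(x)$ form a sub-local system of $\EE_\RR$ over $Y^\circ$, of rank $2u+1$. Let $\pi:Y'\to Y$ be the normalization. Since $\pi_1(Y^\circ)\to\pi_1(Y')$ is surjective, this sub-local system extends to $Y'$.

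Choose $s'\in\pi^{-1}(s)$ and a connected neighborhood $B'$ of $s'$ mapping into a small neighborhood of $s$. Over $B'$, the complexified sub-local system is a fixed real subspace $L\subseteq\EE_{\CC,s}$. For $x'$ in the dense subset $B'\cap Y^\circ$, we have $e(\pi(x'))\in L$, and $\dim(L\cap F_{\pi(x')})=u+1$ by Lemma \ref{L:u}(a). By continuity $e(s)\in L$. By semicontinuity and Lemma \ref{L:real}, the subspace $L$ is adapted at every point of $\pi(B')$. As $\pi$ is finite, $d(s,L)\ge\dim Y$.

The maps $L\to\EE_{\CC,s}/F_{\pi(x')}$ have constant rank $u$ on the reduced space $B'$, so their images form a holomorphic vector bundle of rank $u$. The vector $e(s)$ defines a holomorphic section of this bundle that vanishes at $s'$. Its zero set has dimension at least $\dim Y-u$ at $s'$. The finite map $\pi$ sends this zero set into $\Lambda_s$, by \eqref{E:leaf}.
\end{proof}

\subsection{The Ax--Schanuel inequality}\label{S:AS}
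Let $Y\subseteq S$ be a subvariety, and keep the notation $y$, $G$, $U$ of Section \ref{S:prelim}. For $x\in Y^\circ$, let $P_x$ be the set of isomorphisms $\EE_{\CC,y}\to\EE_{\CC,x}$ obtained by composing an element of $G$ with parallel transport along a path. By Chevalley's theorem, $G$ is the stabilizer of a line in a tensor construction on $\EE_{\CC,y}$. By (F3) this line defines an algebraic subbundle. Hence the $P_x$ form a closed algebraic subset $P$ of the frame bundle, and $P\to Y^\circ$ is a principal $G$-bundle.

Over a small ball $B\subseteq Y^\circ$ around $y$, parallel transport gives an analytic identification $P|_B=B\times G$. The connection form $\Omega$ is an algebraic $1$-form on $P$ with values in $\mathfrak g=\Lie G$, and on $B\times G$ it equals $g^{-1}dg$.

The next statement is a special case of \cite[Thm.~A]{BCFN}. We reproduce their argument, which is short in this situation.

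\begin{teo}[Bl\'azquez-Sanz--Casale--Freitag--Nagloo]\label{T:AS}
Let $M\subseteq B$ be a connected complex submanifold that is Zariski dense in $Y$. Then the Zariski closure $W$ of $M\times\{1\}$ in $P$ satisfies $\dim W\ge\dim M+\dim G$.
\end{teo}

\begin{proof}
The variety $W$ is irreducible and dominates $Y^\circ$. Every nonempty open subset of $M\times\{1\}$ is Zariski dense in it. Choose a smooth dense Zariski open subset $W'\subseteq W$ on which $\Omega$ has constant rank and the projection to $Y^\circ$ is a submersion. Choose $w_0\in W'\cap(M\times\{1\})$.

On a small neighborhood $O$ of $w_0$ in $W'$, the second projection $\gamma:O\to G$ has constant rank. We may assume that it is a submersion onto a connected submanifold $\Sigma$ containing $1$. For $w\in O$, the subspace
\[
\Omega(T_wW')=\gamma(w)^{-1}T_{\gamma(w)}\Sigma\subseteq\mathfrak g
\]
depends only on $\gamma(w)$. The algebraic map $w\mapsto\Omega(T_wW')$ from $W'$ to a Grassmannian is therefore constant on $O\cap(M\times\{1\})$, and so it is constant. Call its value $\mathfrak h$. The equation $d\Omega=-\frac12[\Omega,\Omega]$, restricted to $W'$, shows that $\mathfrak h$ is a Lie subalgebra.

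Let $H\subseteq G$ be the smallest algebraic subgroup whose Lie algebra contains $\mathfrak h$. The manifold $\Sigma$ is tangent to the left-invariant distribution defined by $\mathfrak h$, so $\Sigma\subseteq H$. Hence the image of $O$ in $P/H$ is an open subset of the flat section $B\times\{H\}$. It follows that the Zariski closure of the image of $W$ in $P/H$ has dimension $\dim Y$. By analytic continuation, this closure contains all branches of that flat section, so there are only finitely many branches. Thus a subgroup of finite index of the monodromy group lies in $H$, and $\Lie H=\mathfrak g$.

By \cite[Cor.~7.9]{Bor} we have $[\mathfrak h,\mathfrak h]=[\mathfrak g,\mathfrak g]$, so $\mathfrak h$ contains $[\mathfrak g,\mathfrak g]$. Since $G^0/[G^0,G^0]$ is a vector group by Lemma \ref{L:u}(c), every subspace of $\mathfrak g$ containing $[\mathfrak g,\mathfrak g]$ is the Lie algebra of an algebraic subgroup. Therefore $\mathfrak h=\mathfrak g$. So $\Omega:T_{w_0}W'\to\mathfrak g$ is surjective, and its kernel contains the tangent space of $M\times\{1\}$.
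\end{proof}

\subsection{Zariski closures of leaves}

\begin{pro}\label{P:upper}
Let $L$ be a subspace of dimension $2r+1$, adapted at $s$ and not necessarily real. Then there is a subvariety $Y\ni s$ with
\[
\dim Y\ge d(s,L)\qquad\text{and}\qquad \dim Y-u(Y)\ge d(s,L)-r.
\]
\end{pro}

\begin{proof}
In a small neighborhood of $s$, choose an irreducible analytic set $M_0\ni s$ of dimension $d(s,L)$ along which $L$ is adapted. Let $Y$ be its Zariski closure. Then $Y$ is irreducible, contains $s$, and satisfies the first inequality.

Pick a smooth point $y$ of $M_0$ that lies in $Y^\circ$, and a small connected neighborhood $M$ of $y$ in $M_0$. By the identity theorem, $M$ is still Zariski dense in $Y$. We transport $L$ to $y$ and use the notation of \S\ref{S:AS}. The set
\[
A=\{p\in P_x:\ x\in Y^\circ,\ p(L)\text{ is adapted at }x\}
\]
is Zariski locally closed in $P$, by (F3), and it contains $M\times\{1\}$. Theorem \ref{T:AS} gives
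\begin{equation}\label{E:big}
\dim A\ge d(s,L)+\dim G.
\end{equation}

We now bound $\dim A$ from above by intersecting $A$ with the orbits of $U$. Let $p\in A\cap P_x$. Like every element of $P_x$, it is compatible with $\varepsilon$, and it maps $U$ onto $(\VV_Y)_{\CC,x}$ by Lemma \ref{L:u}(c). Let $\bar p:\EE_{\CC,y}\to\EE_{\CC,x}/F_x$ be the induced map. Since $p(L)$ is adapted, $\dim\bar p(L)=r$.

Suppose that $v\in U$ and $p\circ v\in A$. Then there is a vector $w\in L$ with $\varepsilon(w)=1$ and $p(w+v)\in F_x$. Hence $\bar p(v)\in\bar p(L)$. The restriction of $\bar p$ to $U$ has rank $u(Y)$, by Lemma \ref{L:u}(a). So all such $v$ lie in a linear subspace of $U$ of codimension at least $u(Y)-r$. Applying this to each coset of $U$ in each fiber $P_x$, we obtain
\begin{equation}\label{E:small}
\dim A\le\dim Y+\dim G-u(Y)+r.
\end{equation}
The second inequality follows from \eqref{E:big} and \eqref{E:small}.
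\end{proof}

\begin{proof}[Proof of Theorem \ref{T:formula}]
Proposition \ref{P:lower} gives $b(s)\ge\dim Y-u(Y)$ for every $Y\ni s$. By \eqref{E:bd} and Proposition \ref{P:upper} with $r=0$, some $Y$ achieves equality. For the last assertion, note that $\dim Y-u(Y)\ge t\ge1$ forces $\dim Y>0$.
\end{proof}

\section{Degeneracy loci over the complex numbers}\label{S:closed}

We now prove the closedness assertion of Theorem \ref{T:A}. For the Betti strata this recovers \cite[Thm.~1.1]{GZ26}. Complex adapted subspaces will show that the loci are constructible, and real ones will show that they are closed in the classical topology.

\begin{teo}\label{T:closed}
For every normal function on a complex variety $S$ and every $t\in\ZZ$, the locus $\SD(t)$ is Zariski closed.
\end{teo}

We need the following well known semicontinuity statement; compare \cite{KO,BU}.

\begin{lem}\label{L:usc}
Let $\Gamma\to S$ be a smooth morphism to a smooth complex variety, with an integrable algebraic connection. Denote by $\mathcal L_p$ the germ of horizontal leaf through $p\in\Gamma$. If $A\subseteq\Gamma$ is Zariski locally closed, then $\{p\in A:\dim_p(A\cap\mathcal L_p)\ge d\}$ is Zariski closed in $A$, for every $d\ge0$.
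\end{lem}

\begin{proof}
Working Zariski locally, we may assume that $A$ is cut out by regular functions $f_1,\dots,f_a$, and that $S$ has \'etale coordinates $x_1,\dots,x_m$. The connection lifts the $\partial/\partial x_i$ to commuting algebraic vector fields $D_i$. The completed local ring $(R_p,\mathfrak m)$ of $A\cap\mathcal L_p$ at $p$ is the quotient of $\CC[[T_1,\dots,T_m]]$ by the series $\sum_\alpha (D^\alpha f_j)(p)\,T^\alpha/\alpha!$. For each $i$, the length of $R_p/\mathfrak m^{i+1}$ is thus the corank of a matrix of regular functions of $p$. So it is upper semicontinuous in the Zariski topology.

It remains to observe that $\dim R_p\ge d$ if and only if this length is at least $\binom{i+d}{d}$ for all $i$. If $\dim R_p\ge d$, then by Noether normalization the associated graded ring contains a polynomial ring in $d$ linear forms, which gives the bound. If $\dim R_p<d$, then the length is $O(i^{d-1})$. The set in question is therefore an intersection of closed sets.
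\end{proof}

\begin{proof}[Proof of Theorem \ref{T:closed}]
For $0\le r\le\frac12\rk\VV$, let $\Gamma_r\to S$ be the Grassmann bundle of $(2r+1)$-dimensional subspaces of $\EE_\CC$. Let $A_r\subseteq\Gamma_r$ be the locus of adapted subspaces, and put
\[
C_r=\{(s,L)\in A_r:\ d(s,L)\ge\max(1,\,r+1-t)\}.
\]
By Proposition \ref{P:upper}, the image of each $C_r$ lies in $\SD(t)$. By Proposition \ref{P:lower}, every point of $\SD(t)$ is the image of a real point of some $C_r$. Writing $C_r^\RR$ for the set of real points, we get
\begin{equation}\label{E:proj}
\SD(t)=\bigcup_r\operatorname{pr}(C_r)=\bigcup_r\operatorname{pr}(C_r^\RR).
\end{equation}

\smallskip
\noindent\textbf{Step 1.} \emph{$\SD(t)$ is closed in the classical topology.}

In a flat trivialization $\Gamma_r|_B=B\times\Gr$, the number $d(s,L)$ is the local fiber dimension of the holomorphic map $A_r|_B\to\Gr$. It is upper semicontinuous, so $C_r$ is closed in $A_r$. By Lemma \ref{L:real}, the real points of $A_r$ form a closed subset of the real Grassmann bundle, which is proper over $S$. Hence $\operatorname{pr}(C_r^\RR)$ is closed.

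\smallskip
\noindent\textbf{Step 2.} \emph{If $S$ is smooth, then $\SD(t)$ is constructible.}

By (F3), the bundle $\Gamma_r$ and its connection are algebraic, and $A_r$ is Zariski locally closed. By Lemma \ref{L:usc}, so is $C_r$. Now use \eqref{E:proj}.

\smallskip
\noindent\textbf{Step 3.} \emph{Conclusion.}

Partition $S$ into finitely many smooth locally closed subsets $S_i$, and let $D=\bigcup_i S_i^{\mathrm{deg}}(t)$. This set is constructible by Step 2. The invariant $u$ depends only on a dense open subset of a subvariety, so $D\subseteq\SD(t)$. Conversely, each subvariety $Y$ occurring in the definition of $\SD(t)$ has a dense open subset in some $S_i$, and so lies in the Zariski closure $\overline D$. Since $D$ is constructible, $\overline D$ is also its classical closure. Step 1 now gives $\SD(t)=\overline D$.
\end{proof}

\section{Degeneracy loci and Galois actions}\label{S:galois}

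In this section we show that $u(Y)$ is invariant under conjugation, and deduce Theorem \ref{T:A}.

\subsection{The $\ell$-adic description of $u(Y)$}
Fix a prime $\ell$. Since the monodromy preserves a lattice, $\VV\otimes\QQ_\ell$ and $\EE\otimes\QQ_\ell$ come from lisse \'etale sheaves $\VV_\ell\subseteq\EE_\ell$.

\begin{lem}\label{L:ladic}
For a subvariety $Y$, the integer $2u(Y)$ is the rank of $\VV_\ell|_{Y^\circ}\cap\bigcap_h\ker h$, where $h$ runs over the morphisms of lisse sheaves $\EE_\ell|_{Y^\circ}\to\VV_\ell|_{Y^\circ}$. In particular, it depends only on the scheme $Y^\circ$, the sheaf $\VV_\ell|_{Y^\circ}$, and the line spanned by the extension class in $H^1_{\text{\rm \'et}}(Y^\circ,\VV_\ell)$.
\end{lem}

\begin{proof}
Equivariant maps between two finite-dimensional representations are the solutions of a system of linear equations. So the space of such maps and its common kernel commute with extension of scalars from $\QQ$ to $\QQ_\ell$. The topological fundamental group has dense image in the \'etale one, so the two groups have the same equivariant maps between continuous representations.
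\end{proof}

\subsection{Normal functions of cycles}
Let $f:X\to S$, $N$ and $Z$ be as in the introduction. The class $c_1(N)$ gives a Lefschetz decomposition of $R^{2n-1}f_*\QQ(n)$. We let $\VV$ be the sum of any fixed set of its components, for instance all of them or the primitive one, and we consider the projection to $\VV$ of the normal function of $Z$. It is admissible, being of geometric origin. We write $u_Z$ for the corresponding invariant.

For $\sigma\in\Aut(\CC)$, a superscript $\sigma$ denotes base change along $\sigma$. The conjugate data define a normal function on $S^\sigma$, for which we take the same Lefschetz components.

\begin{pro}\label{P:conj}
For every subvariety $Y\subseteq S$ and every $\sigma\in\Aut(\CC)$, we have $u_{Z^\sigma}(Y^\sigma)=u_Z(Y)$.
\end{pro}

\begin{proof}
The cycle class of $Z$ in $H^{2n}(X_{Y^\circ},\QQ(n))$ vanishes on the fibers. Through the Leray spectral sequence it defines an element of $H^1(Y^\circ,R^{2n-1}f_*\QQ(n))$. Up to sign, this is the class of the extension of local systems attached to the normal function of $Z$ \cite[\S 8.2.2]{Voi}. The comparison isomorphisms with \'etale cohomology respect cycle classes, the Leray spectral sequence and the Lefschetz decomposition. So, up to sign, the class of $\EE_\ell$ in $H^1_{\text{\'et}}(Y^\circ,\VV_\ell)$ is obtained from the $\ell$-adic cycle class of $Z$ in the same way, followed by projection to $\VV_\ell$.

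This description uses only the morphism of schemes $X_{Y^\circ}\to Y^\circ$, the line bundle $N$ and the cycle $Z$. Base change along $\sigma$ gives isomorphisms of schemes that identify these data with their conjugates. Lemma \ref{L:ladic} completes the proof.
\end{proof}

\begin{teo}\label{T:descent}
If $S$, $f$, $N$ and $Z$ are defined over $k\subseteq\CC$, then the sets $\SD(t)$ for $t\in\ZZ$, and $\SB(t)$ for $t\ge0$, are Zariski closed and defined over $k$.
\end{teo}

\begin{proof}
An element $\sigma\in\Aut(\CC/k)$ leaves the data unchanged and permutes the subvarieties of $S_\CC$. It preserves their dimensions, and it preserves $u$ by Proposition \ref{P:conj}. Hence it preserves $\SD(t)$, which is Zariski closed by Theorem \ref{T:closed}. The fixed field of $\Aut(\CC/k)$ is $k$. So on each affine open subset of the $k$-variety $S$, the ideal of $\SD(t)$ is generated by functions defined over $k$. Finally, $\SB(0)=S$, and $\SB(t)=\SD(1-t)$ for $t\ge1$ by Theorem \ref{T:formula}.
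\end{proof}

\subsection{Arbitrary normal functions}
As for Hodge loci in \cite{KOU}, descent to the algebraic closure needs a hypothesis only on the base.

\begin{teo}\label{T:arbitrary}
Let $S$ be a variety over $k\subseteq\CC$. The Betti strata and the degeneracy loci of any normal function on $S_\CC$ are defined over a finite extension of $k$.
\end{teo}

\begin{proof}
Let $\overline k$ be the algebraic closure of $k$ in $\CC$. Partition $S_{\overline k}$ into smooth connected locally closed subsets $S_i$. In characteristic zero, the \'etale fundamental group is unchanged by an extension of algebraically closed fields \cite[XIII.4.6]{SGA1}. So the pair $\VV_\ell\subseteq\EE_\ell$ on $(S_i)_\CC$ is pulled back from $S_i$. It is therefore isomorphic to its pull-back by any $\sigma\in\Aut(\CC/\overline k)$. Every subvariety $Y\subseteq S_\CC$ has a dense open subset in some $(S_i)_\CC$, so Lemma \ref{L:ladic} gives $u(Y^\sigma)=u(Y)$. We conclude as in Theorem \ref{T:descent} that the loci are defined over $\overline k$. There are only finitely many of them, so they are defined over a finite extension of $k$.
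\end{proof}

\section{Complements on Betti strata and torsion loci}\label{S:complements}

We finish with three consequences. They concern changing the complex embedding, the loci where a normal function is torsion, and the dependence of the strata on the normal function.

\subsection{Independence of the embedding}
Suppose that $S$ is smooth and connected. The \emph{Betti rank} $r(\nu)$ is half the maximal rank of the differential of the real analytic map $x\mapsto e(x)$, taken in a flat trivialization. On the open set where this rank is attained, the fibers of $e$ are manifolds, so $b=\dim S-r(\nu)$ there. This set meets the dense Zariski open set where $b$ is minimal. Hence
\begin{equation}\label{E:rank}
r(\nu)=\dim S-\min_s b(s).
\end{equation}

\begin{cor}\label{C:embedding}
Let $S$, $f$, $N$ and $Z$ be defined over a field $k$ that embeds in $\CC$. The closed subsets $\SB(t)$ and $\SD(t)$ of the $k$-variety $S$ do not depend on the embedding. If $S$ is smooth and geometrically connected, neither does the Betti rank.
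\end{cor}

\begin{proof}
The data are defined over a finitely generated subfield of $k$. Any two complex embeddings of that subfield differ by an automorphism of $\CC$. The first assertion now follows from Proposition \ref{P:conj} and Theorems \ref{T:formula} and \ref{T:descent}. The second follows from \eqref{E:rank}.
\end{proof}

For example, all the Betti strata of the Gross--Schoen normal function of a family of smooth curves of genus at least $2$ over a $\QQ$-variety are defined over $\QQ$. This extends the case $t=1$ proved in \cite{GZ24}.

\subsection{Torsion loci}
Call a subvariety $Y\subseteq S_\CC$ \emph{torsion} if a nonzero multiple of $\nu$ vanishes on it. Then $e$ is flat along $Y$, so $Y\subseteq\SB(\dim Y)$.

\begin{cor}\label{C:torsion}
In the situation of Theorem \ref{T:descent}, suppose that $S$ is smooth and geometrically connected. Then the torsion subvarieties of codimension less than $r(\nu)$ all lie in one proper closed subset of $S$ defined over $k$. If $r(\nu)\ge2$, there are only finitely many torsion divisors, and each is defined over $\overline k$.
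\end{cor}

\begin{proof}
Take the subset $\SB(\dim S-r(\nu)+1)$. It is proper by \eqref{E:rank}, and it is closed and defined over $k$ by Theorem \ref{T:descent}. A divisor contained in it is one of its irreducible components.
\end{proof}

\begin{rem}
Conjugation preserves the condition $u(Y)=0$, which says that $\nu$ is locally constant along $Y$ in the real coordinates. Our argument does not show that it preserves the condition that this constant be torsion. In particular, it does not decide whether the isolated points of the zero locus are defined over $\overline k$.
\end{rem}

\subsection{Varying the normal function}
The description \eqref{E:proj} makes sense for complex linear combinations of normal functions. This gives a uniform bound.

\begin{pro}
Let $S$ be a smooth complex variety embedded in a projective space, and let $\nu_1,\dots,\nu_a$ be normal functions with the same pure part $\VV$. The number and the degrees of the irreducible components of the Betti strata and degeneracy loci of $\sum c_i\nu_i$ are bounded independently of $c\in\ZZ^a$.
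\end{pro}

\begin{proof}
Together the $\nu_i$ define an extension of $\QQ(0)^a$ by $\VV$. Its pull-back along $c:\QQ(0)\to\QQ(0)^a$ is the extension attached to $\sum c_i\nu_i$. The underlying filtered bundle with connection can be pulled back along any $c\in\CC^a$. This yields an algebraic filtered bundle on $S\times\mathbb A^a$, with an integrable connection in the direction of $S$.

Define $A_r$ and $C_r$ in its Grassmann bundles, as in the proof of Theorem \ref{T:closed}. Lemma \ref{L:usc}, applied to these Grassmann bundles viewed over $S$, shows that the $C_r$ are Zariski locally closed. The union of their images is a constructible subset of $S\times\mathbb A^a$. By \eqref{E:proj}, its fiber at $c\in\ZZ^a$ is the locus $\SD(t)$ of $\sum c_i\nu_i$. The fibers of a constructible set have boundedly many components, of bounded degree. Only finitely many values of $t$ need to be considered, and the Betti strata are covered by Theorem \ref{T:formula}.
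\end{proof}

\end{document}
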